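\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sN}{\mathcal N}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title{Type I Error Guarantees from a Number of Simulations\\ that Does Not Grow with the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simulation study can be turned into a proof of Type I Error control by covering the null space with a grid. The cost is exponential in the number $d$ of unknown parameters. Can this cost be avoided? We show that it can, by \emph{Confirmation}: the design is run as written, and a claim of success is then confirmed or withdrawn using a small hold-out sample and further simulations. For Normal outcomes and any black-box design with a bounded number of sampling plans and hypotheses, we obtain finite-sample control at every point of $\R^d$ from a number of simulations \emph{independent of $d$}, with $O(d)$ other operations. Under a Normal design prior, the probability of a withdrawal is at most $\varepsilon$ above what an analyst with complete knowledge of the design would need. The number of simulations comes from a compactness argument and is not explicit. For Normal, Bernoulli and Poisson outcomes we also give an explicit bound, polynomial in $d$. Confirmation uses simulation after the trial, a hold-out, and a prior for measuring power. We prove exponential or nearly exponential lower bounds when any one of the three is removed.
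\end{abstract}

\section{Introduction}

Regulators ask for a bound on the Type I Error at every null parameter value, while a simulation reports on one value at a time. The Continuous Simulation Extension (CSE) of Yang, Thompson and Sklar \cite{cse} connects the two by tiling a bounded null region and extending each simulation over its tile. The number of tiles is exponential in the number $d$ of unknown parameters, and their calibration with $d=4$ took 960 billion simulated trials. Dimension is the main limit on proof by simulation.

We remove this dependence on dimension by giving up the search for the worst parameter value. Instead we enforce an error bound at the data that were actually observed.

As an example, take a group sequential trial with Normal outcomes, three analyses and one primary hypothesis. Data from $d-1$ other cohorts enter its stopping and rejection decisions through a hierarchical model, a neural network or any other code. Suppose that, after a claim of success, we may enroll 1\% more patients. Theorem~\ref{thm:main} gives a rule for confirming the claim with Type I Error at most 2.5\% over the whole unbounded null space, whatever the code does. If the design already had level 2.5\%, at most 0.1\% of prior-averaged power is lost. One simulation budget serves for every $d$.

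Section~\ref{sec:background} reviews earlier work.

Section~\ref{sec:setup} defines Confirmation, and Section~\ref{sec:envelope} proves the inequality behind it.

Section~\ref{sec:normal} gives the dimension-free procedure for Normal outcomes.

Section~\ref{sec:general} gives explicit bounds for other outcome models.

Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:discussion} describes limitations.

The remaining proofs are in the Appendix.

\section{Background on the Cost of Proof by Simulation}\label{sec:background}

General methods for nuisance parameters examine the null space point by point. This is true of CSE, of maximized Monte Carlo tests \cite{dufour}, and of maximization over a confidence set \cite{bb}. Numerical methods for nearly optimal tests \cite{emw,smd} pair worst-case size with prior-averaged power, as we do, but simulate from each member of a finite list of null distributions. For simulators with unknown likelihood, Zhao \cite{zhao} gives upper and lower bounds on the cost of calibration, with exponent $d+2$ in the accuracy. Approximate co-sufficient sampling \cite{acss} needs no grid, but its level is approximate. We know of no earlier method that gives finite-sample control for a black-box design, with arbitrarily small loss, from a number of simulations subexponential in $d$.

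Several of our tools come from elsewhere. Enforcing a property of an untrusted function at one input is the idea of local filters and privacy wrappers \cite{ss,wrappers}. Our use of the hold-out is related to data fission \cite{fission}. Section~\ref{sec:general} uses the low-degree learning algorithm \cite{lmn}. De and Servedio \cite{ds} showed that Gaussian polynomials can be approximated by functions of boundedly many nearly Gaussian ones. De, Mossel and Neeman used this for dimension reduction \cite{dmn1}, and used random reference points for dimension-free testing of linear structure \cite{dmn2}. We need a version of the De--Servedio decomposition whose parts can be evaluated with boundedly many queries, and we prove one. We also need a check that makes the decomposition safe at \emph{every} parameter value (Theorem~\ref{thm:audit}).

\section{Introduction to Confirmation}\label{sec:setup}

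There are $d$ independent arms. Arm $i$ supplies i.i.d.\ outcomes with mean $\theta_i$, which are Normal with known variance, Bernoulli or Poisson. A \emph{design} $\sD$ is a randomized program that reads outcomes sequentially and stops in one of $A$ \emph{endings} $a\in\sA$. An ending specifies the number $n_{a,i}$ of outcomes read from each arm and the claims made. These have a loss $\ell_a(\theta)\in[0,1]$, and the error of the design is
\[
f(\theta)=\sum_a\ell_a(\theta)\,\prob_\theta(\text{ending }a).
\]
Type I Error, FWER and FDR all have this form. We know the list of endings and nothing else about $\sD$. A \emph{simulation} is one run of $\sD$ on outcomes of our choice.

Fix $\alpha\in(0,1)$, a hold-out fraction $\eta>0$ and a design prior $\Pi$. After ending $a$, we may extend arm $i$ to $N_{a,i}=\lceil(1+\eta)n_{a,i}\rceil$ outcomes. A \emph{confirmation procedure} runs simulations before and after the trial, and then confirms or withdraws the claims. It has two goals.

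\begin{description}
\item[Validity:] for every design and every $\theta$,
\[
\sum_a\ell_a(\theta)\,\prob_\theta(\text{ending }a,\text{ confirmed})\le\alpha .
\]
\item[Few withdrawals:] $w(\sD):=\prob_\Pi(\text{withdrawn})$ should be small.
\end{description}
As in CSE calibration, these probabilities include the randomness of the simulations. The prior plays no part in validity, and $w(\sD)$ bounds the loss of prior-averaged power.

Let $Y_a$ and $X_a$ be the vectors of arm means from the first $n_{a,i}$ and $N_{a,i}$ outcomes. They are defined whether or not ending $a$ occurs. Put
\[
F_a(y)=\prob(\text{ending }a\mid Y_a=y),\qquad
g_a(x)=\prob(\text{ending }a\mid X_a=x)=\E[F_a(Y_a)\mid X_a=x].
\]
By sufficiency neither function depends on $\theta$. One simulation gives a Bernoulli draw with either mean: sample the outcomes given their arm means, fill in later outcomes arbitrarily, and run $\sD$.

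Our benchmark is the least withdrawal rate available to an analyst who sees the trial data and knows $\sD$ completely:
\[
\Delta(\sD)=\inf\Big\{\sum_a\E_\Pi(F_a-G_a)(Y_a)\;:\;0\le G_a\le F_a,\ \ \sum_a\ell_a(\theta)\E_\theta G_a(Y_a)\le\alpha\ \text{ for all }\theta\Big\}.
\]
Exact worst-case calibration of a final rejection threshold is one of this analyst's options. Define $\Delta_\delta(\sD)\le\Delta(\sD)$ in the same way, but allow the constraint to fail on a set of $\theta$ with prior probability at most $\delta$.

\section{The Envelope Bound for Confirmation}\label{sec:envelope}

\begin{definition}[Envelope]
A family $h=(h_a)$ of $[0,1]$-valued functions is an \emph{envelope} if $\sum_a\ell_a(\theta)\E_\theta h_a(X_a)\le\alpha$ for all $\theta$. Its gap is $\gap(h)=\sum_a\E_\Pi(g_a-h_a)_+(X_a)$.
\end{definition}

\begin{theorem}[Envelope Bound]\label{thm:envelope}
Let $h$ be an envelope. After ending $a$, draw $\hat h\ge0$ from $X_a$ and fresh randomness, with conditional mean $h_a(X_a)$ and conditional variance at most $1/B$. Run $B-1$ simulations conditional on $X_a$, and let $R-1$ of them end in $a$. Confirm with probability $\min(1,B\hat h/R)$. This procedure is valid, and
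\[
w(\sD)\le\gap(h)+2A/\sqrt B .
\]
\end{theorem}

\begin{proof}
Fix $a$ and condition on $X_a=x$. The indicators of ending $a$ in the real trial and in the $B-1$ simulations are i.i.d.\ Bernoulli$(g_a(x))$, independent of $\hat h$. Let $\hat g$ be their average. By exchangeability,
\[
\prob(\text{ending }a,\text{ confirmed}\mid X_a=x)=\E\min(\hat g,\hat h).
\]
The right side lies between $\min(g_a(x),h_a(x))-2/\sqrt B$ and $h_a(x)$. Integrate the upper bound under $\theta$ and the lower bound under $\Pi$.
\end{proof}

It remains to find an envelope with a small gap. The difficulty is that an envelope must satisfy a constraint at every $\theta$.

\section{Confirmation Procedure for Normal Outcomes}\label{sec:normal}

We make two assumptions in this section.
\begin{enumerate}
\item[(N1)] Outcomes are Normal and $\Pi$ is a product of Normal priors. The arms fall into $J$ groups. Arms in group $j$ share their sample sizes $n_{a,j}\ge1$ and the ratio $\nu_j$ of outcome variance to prior variance. We rescale so that $\Pi=\gamma_d:=\sN(0,I_d)$.
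\item[(N2)] The losses are Borel functions of $(\theta_1,\dots,\theta_q)$. For some nonempty open cone $C\subset\R^q$, we have $\ell_a(u+v)\ge\ell_a(u)$ for all $a$, $u$ and $v\in C$.
\end{enumerate}
Assumption (N2) covers FWER and FDR for one-sided hypotheses about linearly independent contrasts of the first $q$ arms, such as comparisons with a shared control. The \emph{format} consists of $\alpha,\eta,(\nu_j),(n_{a,j}),(\ell_a)$ and the groups of the first $q$ arms. It does not include $d$ or the group sizes.

\begin{theorem}[Dimension-free Confirmation]\label{thm:main}
For every format and $\varepsilon>0$ there are $K<\infty$ and $\delta>0$ with the following property. In every dimension $d$ there is a valid confirmation procedure, using at most $K$ simulations and $O(d)$ real operations and random draws, such that
\[
w(\sD)\le\Delta_\delta(\sD)+\varepsilon\qquad\text{for every design }\sD.
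\]
It is also valid conditionally on all simulations run before the trial.
\end{theorem}

\begin{remark}[Random scenarios suffice]
If $\Pi\{f>\alpha\}\le\delta$, then $\Delta_\delta(\sD)=0$. So a design that is valid at most scenarios can be made valid at all of them for a loss of $\varepsilon$, and the meaning of ``most'' does not depend on $d$. If instead $\Pi\{f>\alpha\}>\delta$, then $\lceil\delta^{-1}\log(1/\varepsilon)\rceil$ random scenarios include a violation with probability at least $1-\varepsilon$.
\end{remark}

The procedure replaces the data by boundedly many nonlinear features that behave like a small Normal model. It controls the error in that model, and checks the model near the observed data.

\subsection{The Reduced Model}

For $\rho\in[0,1]^J$, write $x\step\rho y$ when $y_i=\rho_jx_i+(1-\rho_j^2)^{1/2}Z_i$ for each arm $i$ in group $j$, with fresh $Z\sim\gamma_d$. Put $T_\rho\phi(x)=\E\phi(y)$. Operations on vectors in $[0,1]^J$ are coordinatewise. Standardize $X_a$ and $Y_a$ to have law $\gamma_d$ under $\Pi$. Then
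\[
\theta\step{\rho_a/\sigma_a}X_a\step{\sigma_a}Y_a,\qquad
\rho_{a,j}^2=\frac{n_{a,j}}{n_{a,j}+\nu_j},\qquad
\frac{\rho_{a,j}^2}{\sigma_{a,j}^2}=\frac{N_{a,j}}{N_{a,j}+\nu_j}.
\]
Thus $g_a=T_{\sigma_a}F_a$. Because of the hold-out, $t_0:=\max_{a,j}\sigma_{a,j}<1$.

For $k\in\mathbb Z_{\ge0}^J$, let $|k|=\sum_jk_j$ and $\rho^k=\prod_j\rho_j^{k_j}$. Let $\phi^{=k}$ be the projection of $\phi\in L^2(\gamma_d)$ on the Hermite polynomials with total degree $k_j$ in each group $j$. Then $T_\rho\phi=\sum_k\rho^k\phi^{=k}$.

A \emph{signature} is a list $k^{(1)},\dots,k^{(r)}$ of nonzero elements of $\mathbb Z_{\ge0}^J$, where $r\ge q$ and, for $i\le q$, $k^{(i)}$ is the unit vector of the group of arm $i$. It defines
\[
D_\rho=\operatorname{diag}\big(\rho^{k^{(1)}},\dots,\rho^{k^{(r)}}\big),\qquad
S_\rho\phi(u)=\E\,\phi\big(D_\rho u+(I-D_\rho^2)^{1/2}Z\big),\quad Z\sim\gamma_r .
\]

\begin{definition}[Reduced test and feature map]
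A \emph{reduced test} is a family $H$ of continuous, compactly supported functions $H_a:\R^r\to[0,1]$ with
\[
\sup_{u\in\R^r}\sum_a\ell_a(u_1,\dots,u_q)\,S_{\rho_a}H_a(u)<\alpha .
\]
A \emph{feature map} is any randomized map $e:\R^d\to\R^r$ with $e(y)_i=y_i$ for $i\le q$. Separate calls to $e$ use independent randomness.
\end{definition}

\subsection{Auditing a Feature Map}

Let $\rho_*=\min_a\rho_a$ and $\tau_a=\rho_*/\rho_a$. Given an ending $a$ and a point $x$, we generate a \emph{score} as follows.
\begin{enumerate}
\item Draw $x\step{\sqrt{\sigma_a}}W$, $t\sim\mathrm{Unif}[t_0,1]$ and $\xi\sim\gamma_r$. Put $\kappa=\rho_a^2+t(1-\rho_a^2)$.
\item Draw $W\step{\sqrt{\sigma_a}}Y$ and $W\step{\sqrt{\sigma_a}}Y'$. Take the two noise vectors jointly Normal, with independent coordinate pairs of correlation $(\kappa-\sigma_a)/(1-\sigma_a)\in[0,1]^J$. Then draw $Y\step{\tau_a}Y''$.
\item With $U_1=e(Y)-e(Y')$ and $U_2=e(Y'')-D_{\tau_a}e(Y)$, put
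\[
\chi_1=\exp(\mathrm i\xi^\top U_1)-\exp\big(-\xi^\top(I-D_\kappa)\xi\big),\qquad
\chi_2=\exp(\mathrm i\xi^\top U_2)-\exp\big(-\tfrac12\xi^\top(I-D_{\tau_a}^2)\xi\big).
\]
\item Repeat steps 2 and 3 independently with the same $(W,t,\xi)$, obtaining $\tilde U_l$ and $\tilde\chi_l$. The score is $\operatorname{Re}\sum_{l=1}^2\chi_l\overline{\tilde\chi_l}\in[-8,8]$.
\end{enumerate}
The \emph{audit of order $M$} passes if the average of $M^3$ independent scores is at most $1/M$. Define
\begin{equation}\label{eq:h}
h_a(x)=\prob(\text{the audit at }(a,x)\text{ passes})\cdot\E H_a(e(Y)),\qquad x\step{\sigma_a}Y .
\end{equation}

\begin{theorem}[Soundness of the audit]\label{thm:audit}
For every format, signature and reduced test $H$ there is $M_0$ such that \eqref{eq:h} is an envelope for all $M\ge M_0$, all $d$ and all feature maps.
\end{theorem}

The audit does not use $\theta$. Under the true $\theta$, however, $Y$ and $Y'$ are replications of the trial data with correlation $t$. The hold-out gives access to $t$ near 1. Analytic continuation takes us to $t=0$, where the replications are independent, and Cram\'er's theorem then identifies the law of the features.

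\subsection{Finding the Features}\label{ssec:features}

Draw independent \emph{anchors} $z_1,z_2,\ldots\sim\gamma_d$. An \emph{expression} is a formula built from $1$, $x_1,\dots,x_q$ and the $F_a^{=k}(x)$ by finitely many of the following operations:
\begin{itemize}
\item rational linear combinations and products;
\item projections $u\mapsto u^{=k}$ in the variable $x$;
\item substitutions $u(x)\mapsto u((x+z_l)/\sqrt2)$, where $z_l$ does not already occur in $u$.
\end{itemize}
There are countably many expressions. Each defines a polynomial in $x$ for every design and dimension. By Lemma~\ref{lem:eval}, each expression $u$ has estimators $\hat u_1,\hat u_2,\dots$, where $\hat u_i$ has mean squared error at most $4^{-i}$ and uses a number of simulations independent of $d$.

For each signature, fix a countable $L^1(\gamma_r)$-dense set of reduced tests. A \emph{candidate} consists of a signature, a test $H$ from this set, an integer $M\ge M_0$, and $r-q$ of the estimators, which supply the last coordinates of a feature map. By Theorem~\ref{thm:audit}, every candidate gives an envelope for every design and every value of the anchors. Enumerate the candidates in an order that depends only on the format.

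\begin{theorem}[Boundedly many candidates suffice]\label{thm:complete}
For every format and $\varepsilon>0$ there is $n$ such that the following holds for all $d$ and $\sD$. With probability at least $1-\varepsilon$ over the anchors, one of the first $n$ candidates has $\gap(h)\le\Delta_{1/n}(\sD)+\varepsilon$.
\end{theorem}

\noindent\textbf{Algorithm 1 (Confirmation Procedure).}
\begin{enumerate}
\item Before the trial, draw the anchors needed by the first $n$ candidates. Estimate their gaps by Monte Carlo and keep the candidate with the smallest estimate.
\item Run the design. If its ending $a$ makes a claim, collect the hold-out and form $X_a$.
\item Let $\hat h$ be the average of $B$ independent copies of $\mathbf 1\{\text{audit passes}\}H_a(e(Y))$, where $X_a\step{\sigma_a}Y$ is independent of the audit. Confirm or withdraw as in Theorem~\ref{thm:envelope}.
\end{enumerate}

\section{Confirmation for Other Outcome Models}\label{sec:general}

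We now drop (N1) and (N2). Let $\Pi$ be a mixture of $L$ products of conjugate priors, as arises from a hierarchical prior with $L$ hyperparameter values. Suppose that all $n_{a,i}\le\bar n$ and that every prior sample size is at least $\nu$. The prior sample size is the variance ratio for a Normal prior, the sum of the parameters for a Beta prior, and the rate for a Gamma prior.

\begin{theorem}[Polynomially many simulations]\label{thm:poly}
Let $0<\varepsilon<1$, and put
\[
\lambda=\frac{\eta\nu}{2(1+\eta)(\bar n+\nu)},\qquad m=\big\lceil\lambda^{-1}\log(A/\varepsilon)\big\rceil .
\]
For arbitrary losses there is a valid confirmation procedure with $w(\sD)\le\Delta(\sD)+5\varepsilon$ for every design, using $O\big(LA^2\varepsilon^{-2}\binom{d+m}{m}\big)$ simulations.
\end{theorem}

With the other quantities fixed, this is polynomial in $d$ for bounded $A$. It is $\exp(O(\log^2d))$ when $A$ is polynomial in $d$. The latter case includes strong FWER control for two-stage designs that carry a bounded number of the $d$ arms forward and test them. Unlike Theorem~\ref{thm:main}, this theorem counts only simulations: it solves an optimization problem for which we have no efficient algorithm.

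\section{Necessity of the Three Ingredients}\label{sec:lower}

Take arms $0,\dots,d$ with $\sN(\theta_i,1)$ outcomes, the prior $\gamma_{d+1}$, and the single null hypothesis $\theta_0\le0$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\alpha\le1/4$ and an integer $k\ge2$. There are $\varepsilon,c>0$ such that, for large $d$, each statement below holds for a suitable list of endings. Suppose a valid procedure uses at most $K$ simulations and has $w(\sD)\le\varepsilon$ for all designs with $\sup_\theta f(\theta)\le\alpha$.
\begin{enumerate}
\item[(a)] If it simulates only before the trial, then $K\ge\exp(cd)$. Here $A=2$.
\item[(b)] If it has no hold-out, then $K\ge\exp(cd^{1-1/k})$. Here $A\le2d^k$.
\item[(c)] If, for those designs, it has $\prob_\theta(\text{withdrawn})\le\varepsilon$ at every $\theta$, then $K\ge\exp(cd)$. Here $A=4$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:poly} applies to all three lists of endings, and Theorem~\ref{thm:main} applies to the first.

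\section{Discussion}\label{sec:discussion}

The exponential cost of proof by simulation can be avoided. For the designs in Theorem~\ref{thm:lower}(a), allowing simulation after the trial reduces the budget from $\exp(cd)$ to a constant. The error guarantee remains finite-sample and worst-case, and it no longer needs a bounded region.

These results are not yet a practical method. Theorem~\ref{thm:main} gives no numerical value for $K$ or $M_0$, and we expect both to be very large. The final decision is randomized and needs extra patients, and power is protected only on average over the prior. Designs that may drop any subset of $d$ arms have exponentially many endings. To obtain a saving for them from our bounds, their data must first be extended to one of a short list of sampling plans, and the number of possible claims must be small. Explicit constants, a dimension-free theorem for binary outcomes, and removal of the dependence on $A$ remain open.

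\appendix
\section{Proof of Main Results}

Let $\mathrm{He}_m(x)$ be the Hermite tensor of order $m$. An element of the $m$th Wiener chaos has the form $u(x)=\langle\mathsf U,\mathrm{He}_m(x)\rangle$ for a symmetric tensor $\mathsf U$, and $\|u\|_2^2=m!\|\mathsf U\|_F^2$. Write $\mathsf U_s$ for $\mathsf U$ viewed as a $d^s\times d^{m-s}$ matrix. We use four published results.
\begin{enumerate}
\item[(F1)] \emph{Hypercontractivity} \cite{janson}. A polynomial of degree at most $m$ satisfies $\|u\|_p\le(p-1)^{m/2}\|u\|_2$ under $\gamma_d$, for $p\ge2$.
\item[(F2)] \emph{Reverse hypercontractivity} \cite{borell,morss}. Let the pairs $(X_i,W_i)$ be independent and bivariate Normal, with correlations in $[0,\varrho]$ and $\varrho<1$. If $\{X\in E\}$ and $\{W\in E'\}$ each have probability at least $p$, their intersection has probability at least $p^{2/(1-\varrho)}$.
\item[(F3)] \emph{Central limit theorem for chaos} \cite{np,pt}. A sequence in the $m$th chaos with $\|u\|_2\to1$ and $\|\mathsf U_s^\top\mathsf U_s\|_F\to0$ for all $1\le s<m$ converges in law to $\sN(0,1)$. If the coordinates of a random vector lie in chaoses of fixed orders, each converges in law to $\sN(0,1)$, and the covariance matrix converges, then the vector converges in law to a Normal vector with the limiting covariance.
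\item[(F4)] \emph{Cram\'er's theorem} \cite{cramer}. If the sum of two independent random vectors is Normal, then both are Normal.
\end{enumerate}

\begin{lemma}[Evaluating expressions]\label{lem:eval}
Let $u$ be an expression, $p\ge2$ and $\zeta>0$. Let $x$ and the anchors be independent with law $\gamma_d$. Then $\E|u|^p$ is bounded. There is a randomized estimator $\hat u$ with $\E|\hat u-u|^p\le\zeta$ that uses boundedly many simulations and $O(d)$ operations. All bounds are uniform in $d$ and $\sD$.
\end{lemma}

\begin{proof}
Call a function of $x$ and the anchors \emph{accessible} if it has these properties for all $p$ and $\zeta$. Constants and coordinates are accessible. So is $F_a$, by averaging simulations.

Sums and products of accessible functions are accessible by H\"older's inequality. Substitution preserves the joint law of the arguments, so it preserves accessibility. If $u$ is accessible, so is $T_\rho u$: average $\hat u(y)$ over many draws $x\step\rho y$, each of which has law $\gamma_d$, and apply the Marcinkiewicz--Zygmund inequality.

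Finally, (F1) gives $\|u^{=k}\|_p\le(p-1)^{|k|/2}\|u\|_p$. Hence $\rho\mapsto T_\rho u=\sum_k\rho^ku^{=k}$ is an $L^p$-valued power series near $0$, with coefficient bounds uniform in $d$ and $\sD$. Its coefficient $u^{=k}$ is therefore a uniform limit of divided differences at $0$. These are finite linear combinations of the $T_\rho u$, so $u^{=k}$ is accessible.
\end{proof}

We also record two facts about the audit. The conditional mean of a score given $W$ is
\[
V(W)=\E_{t,\xi}\sum_{l=1}^2\big|\E[\chi_l\mid W,t,\xi]\big|^2\in[0,8].
\]
With $\bar V(x)=\E[V(W)\mid x]$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\prob\Big(|\text{average score}-\bar V(x)|>\frac1{2M}\Big)\le\frac{256}M .
\end{equation}

\subsection{Proof of Theorem \ref{thm:audit}}

Suppose not. Then there is a sequence of quadruples $(M,d,e,\theta)$, with $M\to\infty$, such that
\begin{equation}\label{eq:bad}
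\sum_a\ell_a(\theta)\E_\theta h_a(X_a)>\alpha .
\end{equation}
All probabilities in this proof are under $\theta$, with the audit run at $x=X_a$. Pass to a subsequence on which the probability of passing converges for each $a$. Let $\sA'$ be the set of endings for which the limit is positive. The others contribute $o(1)$ to \eqref{eq:bad}, so $\sA'$ is nonempty. Fix $a\in\sA'$.

\emph{Step 1: the audited identities hold on average.} By \eqref{eq:cheb}, the event $E=\{\bar V(X_a)\le2/M\}$ has probability bounded away from zero. Also $\E[\mathbf 1_EV(W)]\le2/M\to0$. The coordinates of $(X_a,W)$ are independent Normal pairs with correlations at most $\sqrt{t_0}$. If $\prob(V(W)\ge p)\ge p$ along a subsequence for some $p>0$, then (F2) would bound $\E[\mathbf 1_EV(W)]$ away from zero. Hence $\E V(W)\to0$. By Jensen's inequality, along a further subsequence,
\begin{equation}\label{eq:ae}
\E[\chi_l\mid t,\xi]\to0\qquad\text{for }l=1,2\text{ and almost every }(t,\xi).
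\end{equation}

\emph{Step 2: the features are Normal.} Given $t$, both $Y$ and $Y'$ have the law of $Y_a$. Their coordinatewise covariance is
\[
\sigma_a(1-\rho_a^2/\sigma_a)+(\kappa-\sigma_a)=t(1-\rho_a^2),
\]
so their correlation is $t$ in every coordinate. Let $\Phi(y)=\E\exp(\mathrm i\xi^\top e(y))$, and let $\Phi_m$ be its chaos components under the law of $Y_a$. Then
\[
\E[\exp(\mathrm i\xi^\top U_1)\mid t,\xi]=\E\,\Phi(Y)\overline{\Phi(Y')}=\sum_{m\ge0}t^m\|\Phi_m\|_2^2 .
\]
This series is analytic and bounded by 1 on the complex disc $|t|<1$. For almost every $\xi$, \eqref{eq:ae} says that it converges at almost every $t\in[t_0,1]$ to $\exp(-\xi^\top(I-D_\kappa)\xi)$, an entire function of $t$. By Vitali's theorem it converges to this function throughout the disc. At $t=0$ we have $\kappa=\rho_a^2$, so
\[
\big|\E\exp(\mathrm i\xi^\top e(Y_a))\big|^2\to\exp\big(-\xi^\top(I-D_{\rho_a}^2)\xi\big)\qquad\text{for almost every }\xi .
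\]
Almost everywhere convergence suffices in L\'evy's continuity theorem. So the difference of two independent copies of $e(Y_a)$ converges in law to $\sN(0,2(I-D_{\rho_a}^2))$.

Let $\mu_a$ be a vector of coordinatewise medians of $e(Y_a)$. By the symmetrization inequality, $e(Y_a)-\mu_a$ is tight. By (F4), each of its limit laws is Normal, with covariance $I-D_{\rho_a}^2$ and medians zero. Thus
\begin{equation}\label{eq:normal}
e(Y_a)-\mu_a\Rightarrow\sN(0,I-D_{\rho_a}^2).
\end{equation}

\emph{Step 3: all endings share one reduced parameter.} By \eqref{eq:ae}, $U_2$ converges in law to a centered Normal vector. Hence
\[
e(Y'')-D_{\tau_a}\mu_a=U_2+D_{\tau_a}(e(Y)-\mu_a)
\]
is tight, and all its limit laws have mean zero. The law of $e(Y'')$ is the same for every $a$, because $\theta\step{\rho_*}Y''$. For $a,a'\in\sA'$, the difference $D_{\tau_a}\mu_a-D_{\tau_{a'}}\mu_{a'}$ is therefore bounded, and comparing means shows that it tends to zero.

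Put $u=D_{\rho_{a'}}^{-1}\mu_{a'}$ for one fixed $a'\in\sA'$. Since $D_{\tau_a}=D_{\rho_*}D_{\rho_a}^{-1}$, we get $\mu_a-D_{\rho_a}u\to0$ for every $a\in\sA'$. The first $q$ features are coordinates, so $u_i=\theta_i$ exactly for $i\le q$.

\emph{Step 4: conclusion.} The translates of $H_a$ are uniformly bounded and equicontinuous. So \eqref{eq:normal} gives, for $a\in\sA'$,
\[
\E_\theta h_a(X_a)\le\E_\theta H_a(e(Y_a))=S_{\rho_a}H_a(u)+o(1),
\]
even if $u$ is unbounded along the sequence. Multiply by $\ell_a(\theta)=\ell_a(u_1,\dots,u_q)$ and sum. The strict inequality in the definition of a reduced test contradicts \eqref{eq:bad}. \qed

\subsection{Proof of Theorem \ref{thm:complete}}

Suppose that for every $n$ there is a design $\sD_n$, in dimension $d_n$, for which the conclusion fails with probability greater than $\varepsilon$. We will find a single candidate that succeeds for infinitely many $n$. Norms are in $L^2(\gamma_{d_n})$ with respect to $x$ unless marked, and we usually omit the index $n$.

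\emph{Step 1: fixing the anchors.} Let $u$ be an expression of the form $v^{=k}$, with $|k|=m\ge2$ and tensor $\mathsf U$. Let $1\le s<m$. For each anchor $z_l$ not occurring in $u$, define two expressions:
\[
b_l=\text{the $s$th chaos component of }u\big((x+z_l)/\sqrt2\big),\qquad
c_l=\text{the $(m-s)$th chaos component of }ub_l .
\]
By the addition and product formulas for Hermite polynomials, their tensors are
\[
\mathsf U_s\mathrm{He}_{m-s}(z_l)\qquad\text{and}\qquad\mathsf U_s^\top\mathsf U_s\mathrm{He}_{m-s}(z_l),
\]
up to positive factors depending only on $m$ and $s$. The covariance of $\mathrm{He}_{m-s}(z_l)$ is $(m-s)!$ times the projection on symmetric tensors. Hence, for positive constants $C_1,C_2$ depending only on $m$ and $s$,
\begin{equation}\label{eq:means}
\E_{z_l}\|b_l\|^2=C_1\|\mathsf U\|_F^2,\qquad \E_{z_l}\|c_l\|^2=C_2\|\mathsf U_s^\top\mathsf U_s\|_F^2 .
\end{equation}
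Consider the following nonnegative functions of the anchors:
\begin{enumerate}
\item[(i)] $\|u\|^2$, for each expression $u$;
\item[(ii)] $\sum_i2^i\,\E[(\hat u_i-u)^2\mid\text{anchors}]$, for each expression $u$;
\item[(iii)] $\sum_i2^i\epsilon_i^2$, for each $(u,s)$ as above and each quantity in \eqref{eq:means}. Here $\epsilon_i$ is its average over the first $4^i$ anchors not occurring in $u$, minus its mean in \eqref{eq:means}.
\end{enumerate}
List them as $\Xi_1,\Xi_2,\dots$. By Lemma~\ref{lem:eval}, $\E\Xi_j\le K_j$ for constants $K_j$ independent of $n$. By Markov's inequality, with probability at least $1-\varepsilon$ we have $\Xi_j\le2^jK_j/\varepsilon$ for all $j$. For each $n$ we can therefore fix anchors that satisfy these bounds and for which
\begin{equation}\label{eq:fail}
\text{each of the first $n$ candidates has }\gap(h)>\Delta_{1/n}(\sD_n)+\varepsilon .
\end{equation}

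\emph{Step 2: a basis of Normal features.} Take all limits in $n$ along a fixed free ultrafilter. Let $\mathbf L$ be the ultraproduct of the spaces $L^2(\gamma_{d_n})$. This is the Hilbert space of norm-bounded sequences, with the limiting inner product, modulo sequences of limiting norm zero. A limit theorem whose hypothesis is the convergence of finitely many real sequences also holds along the ultrafilter, since a failure would give a failing subsequence. This applies to (F3) and its consequences.

By (i), every expression is an element of $\mathbf L$. Let $\mathbf H_k$ be the closed span of the expressions $u^{=k}$. Each of its elements has a representative $v$ with $v=v^{=k}$ for all $n$. By (F1), multiplication is continuous on these spaces. Thus, for $b\in\mathbf H_{k'}$ and $c\in\mathbf H_{k''}$, we have $(bc)^{=k}\in\mathbf H_k$. This component vanishes unless $k=k'+k''$ or $|k|<|k'|+|k''|$.

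For $k\ne0$, let $\mathbf E_k$ be the subspace of $\mathbf H_k$ orthogonal to all such products with $k'+k''=k$ and $k',k''\ne0$. We claim that every unit vector $v\in\mathbf E_k$ satisfies the hypothesis of (F3). There is nothing to check if $m=|k|=1$. Otherwise fix $1\le s<m$, and take an expression $u$ as in Step 1 with $\|u-v\|\le\zeta$ in $\mathbf L$. Since $v\perp b_lc_l$, (F1) gives, in $\mathbf L$,
\[
\|c_l\|^2=\langle u,b_lc_l\rangle=\langle u-v,b_lc_l\rangle\le3^{m/2}\zeta\,\|b_l\|\,\|c_l\| .
\]
So $\|c_l\|^2\le3^m\zeta^2\|b_l\|^2$. Average this over $4^i$ anchors and let $i\to\infty$. By (iii) and \eqref{eq:means},
\[
C_2\lim\|\mathsf U_s^\top\mathsf U_s\|_F^2\le3^m\zeta^2C_1\lim\|\mathsf U\|_F^2 .
\]
Letting $\zeta\to0$ proves the claim.

Choose orthonormal bases of the $\mathbf E_k$ that together include $x_1,\dots,x_q$. Each $\mathbf H_k$ lies in the closure of the polynomials in basis elements that have degree at most $|k|$ in $x$. This follows by induction on $|k|$. Indeed, the complement of $\mathbf E_k$ in $\mathbf H_k$ is the closed span of the elements $(bc)^{=k}$ above. Each equals $bc$ minus elements of spaces $\mathbf H_{k'}$ with $|k'|<|k|$, and the induction hypothesis and (F1) apply to these terms.

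The series $g_a=\sum_k\sigma_a^kF_a^{=k}$ converges uniformly in $n$, because $t_0<1$. Now fix $\zeta<\varepsilon/(6A)$. There are finitely many basis elements $e=(e_1,\dots,e_r)$, beginning with $x_1,\dots,x_q$, such that
\begin{equation}\label{eq:near}
\text{each $g_a$ is within $\zeta$, in $\mathbf L$, of a polynomial in }e .
\end{equation}
Define the signature by $e_i\in\mathbf E_{k^{(i)}}$. From (F3) we obtain the following property.
\begin{enumerate}
\item[(G)] Let $Y^1,\dots,Y^p$ be jointly Normal, each with law $\gamma_{d_n}$. Suppose they are independent across arms, with fixed correlation vectors $\rho^{st}\in[0,1]^J$. Then $(e(Y^1),\dots,e(Y^p))$ converges in law to a centered Normal vector with covariance blocks $D_{\rho^{st}}$.
\end{enumerate}

\emph{Step 3: a reduced test.} By (G), the map $\phi\mapsto\phi\circ e$ on bounded continuous functions extends to an isometry $\iota:L^2(\gamma_r)\to\mathbf L$. It also preserves $L^1$ norms. By (F1), it acts on polynomials by composition.

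For bounded continuous $\phi$, expand $\|T_\rho(\phi\circ e)-(S_\rho\phi)\circ e\|^2$ and apply (G) to each term. The limit is zero, so $T_\rho\iota=\iota S_\rho$. Both $T_\rho$ and $S_\rho$ are self-adjoint, so $\iota^*T_\rho=S_\rho\iota^*$. The adjoint $\iota^*$ preserves positivity, constants and means. Both $\iota$ and $\iota^*$ commute with multiplication by $\ell_a$. To see this, approximate $\ell_a$ by continuous functions in $L^2(\gamma_q)$ and use that the first $q$ features are exactly the coordinates.

Let $(G_a)$ attain $\Delta_{1/n}(\sD_n)$ to within $1/n$, and put $H_a^0=\iota^*G_a$. Then $0\le H_a^0\le1$. The bounded function $\sum_a\ell_aT_{\rho_a}G_a$ is at most $\alpha$ outside a set of measure $1/n$. Applying $\iota^*$ gives
\[
\sum_a\ell_a\,S_{\rho_a}H_a^0\le\alpha\qquad\text{almost everywhere on }\R^r .
\]
The functions $S_{\rho_a}H^0_a$ are Lipschitz, since $D_{\rho_a}<I$. Any $u$ is a limit of points $u+v$ at which the inequality holds and $(v_1,\dots,v_q)\in C$. By (N2), the inequality therefore holds everywhere.

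Restrict $H^0$ to a large ball, multiply it by a constant slightly below 1, and mollify at a small enough scale. The result is a reduced test, since mollification changes each $S_{\rho_a}H_a$ uniformly little. So our dense set contains a test $H$ with $\|H_a-H_a^0\|_{L^1(\gamma_r)}\le\zeta$ for all $a$. Now
\[
g_a-T_{\sigma_a}\iota H_a=(g_a-\iota\iota^*g_a)+\iota S_{\sigma_a}\iota^*(F_a-G_a)+\iota S_{\sigma_a}(H_a^0-H_a).
\]
The first term has norm at most $\zeta$, by \eqref{eq:near} and because $\iota\iota^*$ is the projection on the range of $\iota$. The second is nonnegative and has the same limiting mean as $F_a-G_a$. Hence
\begin{equation}\label{eq:fit}
\lim\sum_a\|g_a-T_{\sigma_a}(H_a\circ e)\|_1\le\lim\Delta_{1/n}(\sD_n)+2A\zeta .
\end{equation}

\emph{Step 4: the audit passes.} Generate a score with the feature map $e$ and $x\sim\gamma_{d_n}$. For fixed $t$, property (G) applies to $Y,Y',Y''$ and their three copies. It gives
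\[
U_1\Rightarrow\sN(0,2(I-D_\kappa)),\qquad U_2\Rightarrow\sN(0,I-D_{\tau_a}^2).
\]
If a vector in the second copy has correlation $\rho$ with $Y$, then it has correlation $\rho$ with $Y'$ and $\tau_a\rho$ with $Y''$. So $U_l$ and $\tilde U_l$ are uncorrelated in the limit, and hence independent in the limit. Thus $\E[\chi_l\overline{\tilde\chi_l}\mid t,\xi]\to0$. By dominated convergence, and the remark on limits in Step 2, the mean score tends to zero.

Choose $M\ge M_0$ with $256/M\le\zeta$. By (ii), each $e_i$ with $i>q$ can be approximated by one of our estimators with arbitrarily small limiting mean squared error. The score is Lipschitz in the feature values with constant $O(|\xi|)$, and $H_a$ is uniformly continuous. So we can choose estimators whose feature map $\hat e$ satisfies, for every $a$,
\[
\lim\E\bar V(X_a)\le\zeta/M,\qquad \lim\E|H_a(\hat e(Y_a))-H_a(e(Y_a))|\le\zeta ,
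\]
with expectations under $\Pi$. By Markov's inequality and \eqref{eq:cheb}, its audit fails with limiting probability at most $3\zeta$. Together with \eqref{eq:fit}, this candidate has
\[
\lim\gap(h)\le\lim\Delta_{1/n}(\sD_n)+6A\zeta<\lim\Delta_{1/n}(\sD_n)+\varepsilon .
\]
It is among the first $n$ candidates for all large $n$, contradicting \eqref{eq:fail}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $n$ from Theorem~\ref{thm:complete}, and put $\delta=1/n$ and $B=\lceil4A^2/\varepsilon^2\rceil$. We can sample $X_a$ under $\Pi$, and we can draw unbiased $[0,1]$-valued estimates of $g_a(x)$ and $h_a(x)$. Nested averaging therefore estimates all $n$ gaps to within $\varepsilon$, with probability at least $1-\varepsilon$, from a number of draws depending only on $n$, $A$ and $\varepsilon$. By Lemma~\ref{lem:eval}, each draw costs boundedly many simulations and $O(d)$ operations. So does the last step of Algorithm 1.

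The selected $h$ is independent of the trial and is always an envelope. Theorem~\ref{thm:envelope} then gives conditional validity. With probability at least $1-2\varepsilon$, the selected gap is at most $\Delta_\delta(\sD)+3\varepsilon$. Hence $w(\sD)\le\Delta_\delta(\sD)+6\varepsilon$. Replace $\varepsilon$ by $\varepsilon/6$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

First take one arm with prior sample size $\nu$. Let $P_s^{(n)}$ be the orthonormal polynomials for the prior predictive law of the mean of $n$ outcomes, and $Q_s$ those for the prior. By \cite{dks}, $\E_\theta P_s^{(n)}=\beta_s(n)^{1/2}Q_s(\theta)$, where
\[
\beta_s(n)=\Big(\frac n{n+\nu}\Big)^s\ \ \text{(Normal, Poisson)},\qquad
\beta_s(n)=\prod_{l=0}^{s-1}\frac{n-l}{n+\nu+l}\ \ \text{(Bernoulli, $s\le n$)}.
\]
Let $Y$ and $X$ be the means of the first $n$ and $N\ge(1+\eta)n$ outcomes. By completeness,
\[
\E[P_s^{(n)}(Y)\mid X]=\Big(\frac{\beta_s(n)}{\beta_s(N)}\Big)^{1/2}P_s^{(N)}(X),\qquad
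\frac{\beta_s(n)}{\beta_s(N)}\le\Big(1-\frac{\nu(N-n)}{N(n+\nu)}\Big)^s\le\exp(-2\lambda s).
\]
The last bound also holds for larger prior sample sizes. Unsampled arms contribute only $s=0$.

Now fix one product component of $\Pi$, and expand $F_a$ and $g_a$ in the product bases. For a multi-index $s$, the coefficient of $g_a$ is that of $F_a$ times a known factor in $[0,\exp(-\lambda|s|)]$. The coefficient of $F_a$ is the mean of $\mathbf 1\{\text{ending }a\}\prod_iP_{s_i}^{(n_{a,i})}(Y_{a,i})$, which has variance at most 1. Estimate the coefficients with $|s|\le m$ from $K_0=\lceil A^2\varepsilon^{-2}\binom{d+m}m\rceil$ prior predictive simulations. The resulting polynomial $p_a$ satisfies
\[
\E\|p_a-g_a\|_2^2\le\exp(-2\lambda m)+\binom{d+m}m\Big/K_0\le2\varepsilon^2/A^2 .
\]
Do this for each of the $L$ components, and replace $g_a$ by that component's $p_a$ in the definition of the gap. This estimates $\gap(h)$ for all $h$ at once, and the expected supremum of the error is at most $\sqrt2\varepsilon$.

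The set of envelopes does not depend on $\sD$. From a countable dense subset of it, choose the first $h$ that minimizes the estimated gap to within $\varepsilon$. Any $(G_a)$ in the definition of $\Delta(\sD)$ gives the envelope $\E[G_a(Y_a)\mid X_a]$, whose gap is $\sum_a\E_\Pi(F_a-G_a)(Y_a)$. Hence $\E\gap(h)\le\Delta(\sD)+(2\sqrt2+1)\varepsilon$. Apply Theorem~\ref{thm:envelope} with $\hat h=h_a(X_a)$ and $B=\lceil4A^2/\varepsilon^2\rceil$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

For $v\in\R^b$, let $\mathcal T(v)=\{y:y^\top v>|y||v|/2\}$. Let $v\sim\gamma_b$. By the spherical cap bound, a fixed $y$ lies in $\mathcal T(v)$ with probability at most $\exp(-b/8)$. On the other hand, $Y\sim\sN(v,I)$ lies in $\mathcal T(v)$ with probability $1-o(1)$ as $b\to\infty$, since the cosine of its angle with $v$ tends to $1/\sqrt2$. All designs below read at most one outcome per arm.

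\emph{Part (a).} Let $\sD_0$ read every arm and reject with probability $\alpha$, independently of the data. Let $\sD_v$ do the same, except that it always rejects on $\mathcal T(v)$. Draw $\theta\sim\Pi$ and use the design $\sD_\theta$ at the parameter $\theta$.

The simulations on $\sD_\theta$ can be coupled to those on $\sD_0$, which are independent of $\theta$, except with probability $K\exp(-d/8)$. Under $\sD_0$, rejection is independent of the data and the simulations. So the procedure would withdraw a rejection with probability at most $\varepsilon/\alpha$. Since $\prob(\theta_0\le0)=1/2$, validity gives
\[
\alpha/2\ge1/2-o(1)-\varepsilon/\alpha-K\exp(-d/8).
\]
Taking $\varepsilon\le\alpha/8$ proves (a).

\emph{Part (b).} Let $B$ be the least integer with $\binom Bk\ge6d/\alpha$. From arms $1,\dots,d$, form $B$ blocks of $b=\lfloor d/B\rfloor$ arms, so that $b$ has order $d^{1-1/k}$. Let $Q=\lfloor\exp(b/10)\rfloor$.

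We use a sequential decoder as in \cite{ppv}. Draw codewords $v^1,\dots,v^Q$ independently from $\gamma_b$, and read the arms of a block in order. Let $\Lambda_s(t)$ be the likelihood ratio of the first $t$ outcomes under means $v^s$, relative to their prior predictive law $\sN(0,2I)$. Stop when some $\Lambda_s(t)\ge30kQ$. Output the least such $s$ if $\Lambda_s(t)\le C_0Q$. In all other cases, declare failure.

Suppose the true means are $v^s$. Given the data, each other ratio is a nonnegative martingale of mean one in the coordinates of its codeword. By Ville's inequality, the probability that any of them crosses is at most $1/(30k)$. The process $\log\Lambda_s(t)$ is a random walk with finite variance and drift $\frac12\log2>\frac1{10}$. It therefore crosses by time $b$ with probability $1-o(1)$, and its expected overshoot is bounded uniformly in the threshold \cite{lorden}. For a large constant $C_0=C_0(k)$, we can thus fix codewords for which a uniformly chosen $s$ is decoded correctly with probability at least $1-1/(10k)$.

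Let $\omega$ assign a bit to each pair $(I,s_I)$, where $I$ is a set of $k$ blocks and $s_I\in[Q]^I$. The design $\sD_\omega$ picks $I$ uniformly and decodes those blocks. It rejects if none fails and $\omega(I,s_I)=1$. It has at most $2\binom Bkb^k\le2d^k$ endings, and a simulation reveals at most one bit of $\omega$.

Take the bits i.i.d.\ Bernoulli$(\alpha/2)$. By Chernoff's bound, except with probability $Q^B\exp(-\alpha\binom Bk/6)=o(1)$, the average of $\omega(I,s_I)$ over $I$ is at most $\alpha$ for every $s\in[Q]^B$. In that case $\sup_\theta f(\theta)\le\alpha$. Hence $\E w(\sD_\omega)\le\varepsilon+o(1)$.

Now draw $s^*\in[Q]^B$ uniformly. Let $\theta$ consist of the corresponding codewords, with all other coordinates zero. Form $\omega^*$ from $\omega$ by setting every bit $(I',s^*_{I'})$ to 1. Form $\omega'$ by doing so only for the set $I$ used in the real trial. Given $I$ and $s_I^*$, the run of the procedure on $\omega'$ is independent of the other symbols of $s^*$. Every $I'\ne I$ involves one of those symbols. So the runs on $\omega^*$ and $\omega'$ differ with probability at most $K/Q$.

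The real trial decodes $s_I^*$ with probability at least $0.9$. On that event the likelihood ratio of its data is at most $(C_0Q)^k$. Average over the $Q^k$ values of $s_I^*$. Setting one bit to 1 has the same effect as conditioning on an event of probability $\alpha/2$, so
\[
\prob(\text{decodes }s_I^*,\text{ withdrawn under }\omega')\le C_0^k\,\frac2\alpha\,\E w(\sD_\omega)\le0.1
\]
for small $\varepsilon$ and large $d$. Validity for $\sD_{\omega^*}$ gives $\alpha\ge0.8-K/Q$, so $K\ge Q/2$.

\emph{Part (c).} From arms $1,\dots,d$, form two blocks of $b=\lfloor d/2\rfloor$ arms. Draw $v^1,v^2\sim\gamma_b$ independently. The design $\sD$ picks a block $j$ by a fair coin and reads it. It rejects with probability $2\alpha$ if the data lie in $\mathcal T(v^j)$, and otherwise does not reject. Let $\sD^j$ be the same design, except that it never rejects after reading the other block. The error of $\sD^j$ is at most $\alpha$ everywhere.

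Take $\theta$ equal to $v^j$ on block $j$ and zero elsewhere. When the trial reads block $j$, the run of the procedure on $\sD^j$ is independent of $v^{3-j}$. It therefore agrees with the run on $\sD$, except with probability $K\exp(-b/8)$. So under $\sD$, a rejection from block $j$ is made and confirmed with probability at least $\alpha-o(1)-\varepsilon-K\exp(-b/8)$. Summing over $j$, validity gives
\[
\alpha\ge2\alpha-o(1)-2\varepsilon-2K\exp(-b/8).
\]
Taking $\varepsilon\le\alpha/4$ proves (c). \qed

\end{document}
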